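\documentclass{article}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsmath}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\na{\nabla}
\def\del{\partial}
\def\calR{{\cal R}}
\def\calL{{\cal L}}
\def\calP{{\cal P}}
\def\calK{{\cal K}}
\def\calG{{\cal G}}
\def\Riem{\hbox{\rm Riem}}
\def\R{{\mathbb R}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\tg{\tilde g}
\def\tGa{\tilde\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Stat#1{\medskip\noindent{\bf #1.}\ }
\def\Proof{\medskip\noindent{\it Proof.}\ }
\def\QED{\hfill$\Box$\medskip}

\begin{document}

\title{Equivalence of Frames for General Palatini Theories\\ in EPS Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the equivalence of frames from Palatini $f(\calR)$-theories to all integrable extended theories whose Lagrangian is an analytic function of the metric and the full Riemann tensor with a GR limit, in any dimension $n\ge3$. For weak curvature the Einstein frame is always a Lovelock theory. In 4d these theories have the same solutions as $f(\calR)$-theories, and if the two metrics are not required to be conformal one obtains exactly the Ricci-based theories.
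\end{abstract}

\section{Introduction}

On a spacetime $M$ of dimension $n\ge3$, a Lorentzian metric $g$ and a torsionless connection $\tGa$ are compatible in the sense of Ehlers, Pirani and Schild (EPS) when
\beq
\na_\mu g_{\al\be}=w_\mu\, g_{\al\be}
\label{CC}
\eeq
for some 1-form $w$. A Palatini theory whose dynamics imposes (\ref{CC}) is an Extended Theory of Gravitation (ETG). It is integrable (iETG) if $w$ is closed, so that locally $\tGa=\{\vp g\}$; see \cite{EPS,Further1}.
Throughout, $\{g\}$ is the Levi Civita connection of $g$, while $\na$ and $R=(R^\al{}_{\be\mu\nu})$ are the covariant derivative and the curvature of $\tGa$. We set $\calR=g^{\be\nu}R^\al{}_{\be\al\nu}$ and $\sqrt g=|\det g|^{1/2}$.

Following Capozziello, Fatibene and Garruto \cite{CFG}, a {\it variational frame} is a Lagrangian together with a list of independent fields, and two frames are {\it dynamically equivalent} when their solutions correspond bijectively. Those authors related the Jordan, Helmholtz, Einstein and Brans-Dicke frames of one family of iETG, the 4d Palatini $f(\calR)$-theories.
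Frames have since been constructed for Palatini scalar-tensor theories (see \cite{KB,Kozak}) and for {\it Ricci-based} theories, whose Lagrangian depends on $g$ and $R_{(\mu\nu)}$; see \cite{BHOR,AOR}. These results start from a chosen form of the Lagrangian.
In the opposite direction, asking that $\{g\}$ itself solve the connection equation selects Lovelock theories; see \cite{ESJ,BJB,DP}. That requirement already excludes nonlinear $f(\calR)$.

Here we derive both the frames and the form of the Lagrangian from compatibility itself. The {\it Jordan frame} has fields $(g,\tGa,\psi)$ and Lagrangian
\beq
L_J=L(g,R)+L_m(g,\psi),\qquad L(g,R)=\sqrt g\,\calR+O(R^2).
\label{LJ}
\eeq
The matter Lagrangian $L_m$ does not contain $\tGa$ and includes any cosmological term. The function $L$ is analytic near $R=0$ and is a scalar density under changes of coordinates. For $n=4$ we only require this for orientation preserving changes, so that parity violating terms are allowed.

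Unless otherwise stated, curvature is {\it weak}. This means that at each point there is a basis in which $(g,R)$, and any auxiliary fields, lie in a small neighbourhood of their Minkowski values. The neighbourhood depends only on $L$, and derivatives of the fields are not restricted.

Let $E_L=0$ be the field equation for $\tGa$. A tensor $Y$ is {\it enforced at order $k$} if $Y(x)=0$ for every pair $(g,\tGa)$ such that $E_L$ and its derivatives up to order $k$ vanish at $x$. Thus $Y=0$ is a differential consequence of the connection equation, whatever the matter is. We use the following precise definitions.
\begin{itemize}
\item $L$ is an {\it ETG} if the part of $\na_\mu g_{\al\be}$ which is traceless in $\al\be$ is enforced at some finite order $k$. It is an {\it iETG} if moreover $dw=0$ on solutions of $E_L=0$.
\item $L$ is {\it metrizable} if $\na\hat g$ is enforced at some finite order, for some analytic covariant metric $\hat g(g,R)=g+O(R)$, not necessarily conformal to $g$.
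\end{itemize}

A {\it Lovelock Lagrangian} is a sum $\La_0=\calL_1+\sum_{2\le p\le n/2}c_p\calL_p$, where
\beq
\calL_p(g,R)=2^{-p}\sqrt g\;\de^{\mu_1\nu_1\dots\mu_p\nu_p}_{\al_1\be_1\dots\al_p\be_p}\prod_{i=1}^p g^{\be_i\ga_i}R^{\al_i}{}_{\ga_i\mu_i\nu_i},
\qquad \calL_1=\sqrt g\,\calR;
\eeq
see \cite{Lovelock}. For $n=4$ it may also contain a multiple of $\calP=\varepsilon^{\mu\nu\rho\sigma}R^\al{}_{\be\mu\nu}R^\be{}_{\al\rho\sigma}$.
A {\it generating function} is an analytic scalar density $F(g,T)=O(T^2)$, where $T^{\mu\nu}$ is a symmetric tensor density. We set
\beq
W(g,\tg,T)=T^{\mu\nu}(g_{\mu\nu}-\tg_{\mu\nu})+F(g,T).
\eeq
We call $F$ {\it conformal} if $F=\sqrt g\,(f(t)-t)$, with $t=g_{\mu\nu}T^{\mu\nu}/\sqrt g$ and $f(t)=t+O(t^2)$.

\Stat{Theorem}{\it
\begin{itemize}
\item[(a)] An iETG or a metrizable theory determines a Lovelock Lagrangian $\La_0$ and a generating function $F$ such that, for every $L_m$, the Jordan frame is dynamically equivalent to the purely metric frame $(\tg,g,T,\psi)$ with
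\beq
L_E=\La_0\big(\tg,\Riem(\tg)\big)+W(g,\tg,T)+L_m(g,\psi).
\label{LE}
\eeq
The correspondence keeps $(g,\psi)$ and sets $\tGa=\{\tg\}$. Every pair $(\La_0,F)$ arises from a metrizable theory.
\item[(b)] For an iETG, $F$ is conformal, $\tg=f'(t)\,g$, and there are equivalent metric-affine and purely metric Brans-Dicke frames. Every pair with conformal $F$ arises from an iETG.
\item[(c)] An ETG of order $k=0$ is automatically integrable.
\item[(d)] For $n=4$, every iETG has the same solutions as a Palatini $f(\calR)$-theory, and every metrizable theory has the same solutions as a Ricci-based theory.
\end{itemize}}

\section{Bundle setting for the connection equation}

Fix $V=T_xM$. The bundle of torsionless connections is affine, with model fibre $C=V\otimes S^2V^*$. Curvature maps its first jet prolongation onto the space $K$ of tensors $X^\al{}_{\be\mu\nu}$ which are skew in $\mu\nu$ and obey $X^\al{}_{[\be\mu\nu]}=0$. For $\xi\in V^*$ and $a\in C$ put
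\beq
(\xi\wedge a)^\al{}_{\be\mu\nu}=\xi_\mu a^\al_{\be\nu}-\xi_\nu a^\al_{\be\mu},\qquad K_\xi=\xi\wedge C\subset K.
\eeq
We identify $V$ with $V^*$ by $g=\la\cdot,\cdot\ra$ and regard $\calR$ as a linear form on $K$. Let $K^g\subset K$ consist of the tensors with $X_{(\al\be)\mu\nu}=0$, and let
\beq
\Si=\{(g,R):R\in K^g\}
\eeq
be the bundle of Riemannian curvatures. We write $[u,v]=(u\wedge v)\otimes(u\wedge v)\in K^g$, and denote by $K^g_\xi$ the span of the $[\xi,v]$. Then $K^g_\xi\subset K_\xi$, since $[\xi,v]=\xi\wedge a$ for $a^\al_{\be\nu}=\xi^\al v_\be v_\nu-2v^\al\xi_{(\be}v_{\nu)}$.

In normal coordinates, $R(x)$ and $\na R(x)$ are linear in the first and second Taylor coefficients of $\tGa$. For $\tGa=\{g\}$ they are linear in the second and third coefficients of $g$. Since powers of linear forms span all polynomials, we obtain the following facts.
\begin{itemize}
\item The $K_\xi$ span $K$. The values of $g$, $\na g$, $R$, $\na R$ at a point can be assigned independently, with $\na R$ ranging over the span of the $\xi\otimes X$, $X\in K_\xi$.
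\item The $K^g_\xi$ span $K^g$. For $\tGa=\{g\}$, the values of $R\in K^g$ and $\na R$ can be assigned independently, with $\na R$ ranging over the span of the $\xi\otimes X$, $X\in K^g_\xi$.
\end{itemize}

Primes on Lagrangians denote derivatives with respect to $R$. From $\de R=dx^\mu\wedge\na_\mu\de\tGa$, the connection equation is the vanishing, for all $a\in C$, of
\beq
E_L(a)=(\na_\mu L')(dx^\mu\wedge a)=A_L(\na g)(a)+B_L(\na R)(a).
\label{EL}
\eeq
The linear maps $A_L$, $B_L$ come from the chain rule and depend on $(g,R)$. In particular $B_L(\xi\otimes X)(a)=L''(X,\xi\wedge a)$. At $R=0$ the map $A_L$ reduces to the map $A_1$ of $\calL_1$, namely
\beq
A_1(Q)(a)=T_1^{\al\be}(dx^\mu\wedge a)\,Q_{\mu\al\be},\qquad T_1(X):=\del_g\calL_1(g,X).
\label{A1}
\eeq
Here $T_1(X)$ is $-\sqrt g$ times the symmetric Einstein tensor of $X$. It maps the Weyl-free part of $K^g$ isomorphically onto the symmetric densities.
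The classical Palatini argument gives $A_1(Q)=0\Rightarrow Q=0$ for $n\ge3$. By equality of dimensions $A_1$ is invertible, and so is $A_L$ for weak curvature. By scaling,
\beq
A_1(w\otimes g)(a)=\left(\tfrac n2-1\right)\sqrt g\;\calR(w\wedge a).
\label{Aw}
\eeq

For a Lovelock Lagrangian the second Bianchi identity gives $B_{\La_0}=0$, so its connection equation is equivalent to $\tGa=\{g\}$.
We write $\La\simeq\La_0$ if the two functions and their $R$-derivatives (in all directions of $K$) agree on $\Si$. Their $g$-derivatives then agree on $\Si$ as well, because $\Si$ fibres over the metrics. In this case $E_\La(g,\{g\})=0$ for all $g$.

We need two algebraic facts. The first belongs to the family of Lovelock's theorem; see \cite{Lovelock,Navarro}, and \cite{Third} for a use of Gram determinants in the case of 2-tensors.

\Stat{Lemma 1}{\it Let $p\ge2$ and let $\Pi:K^g\to K^*$ be a covariant homogeneous polynomial of degree $p-1$. Suppose that $(\na_\mu\Pi(R))(dx^\mu\wedge a)=0$ for all $a$ whenever $\tGa=\{g\}$. Then $\Pi$ is a constant multiple of $\calL_p'$, plus a multiple of $\calP'$ if $n=4$, $p=2$. In particular $\Pi=0$ if $2p>n$.}

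\Proof By hypothesis, derivatives of $\Pi$ along $K^g_\xi$ annihilate $K_\xi$. Polarize $\Pi$ and put
\beq
\pi=\Pi\big([u_1,v_1],\dots,[u_{p-1},v_{p-1}]\big)\big(u_0\wedge(z\otimes v_0\otimes v_0)\big).
\eeq
This polynomial determines $\Pi$. It is bilinear in $(z,u_0)$ and quadratic in each of the $2p-1$ vectors of the list $y=(v_0,u_1,v_1,\dots,u_{p-1},v_{p-1})$. Since $[u,v]=[v,u]$, it vanishes when $u_0$ is any member of $y$, hence when $u_0$ lies in their span. If $2p>n$, a generic $y$ spans $V$ and $\pi=0$.

Let $2p\le n$, and assume first invariance under the full group $O(g)$. A generic $y$ spans a nondegenerate subspace. Invariance under the orthogonal group of its complement gives $\pi=\rho(y)\la z^\perp,u_0^\perp\ra$, where $\perp$ is the projection on the complement. Tracing over $(z,u_0)$ shows that $\rho$ is a polynomial, quadratic in each member of $y$. If $\omega$ is the exterior product of the members of $y$, we get the polynomial identity
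\beq
\la\omega,\omega\ra\,\pi=\rho(y)\,\la z\wedge\omega,u_0\wedge\omega\ra,
\eeq
which also holds for complex vectors.

Fix generically all members of $y$ but one. Let $e$ be the component of the remaining member orthogonal to the others. It ranges over a space of dimension $n-2p+2\ge2$, and $\la\omega,\omega\ra$ is a nonzero multiple of $\la e,e\ra$. When $e\ne0$ is null, the left side vanishes, while the last factor on the right is a nonzero multiple of $\la z,e\ra\la u_0,e\ra$. So the quadratic form $\rho$ vanishes on the complex zeros of $\la e,e\ra$. The latter has no repeated factor, hence the two forms are proportional. Thus $\rho/\la\omega,\omega\ra$ is independent of each member of $y$, and is constant. The solutions $\Pi$ therefore form a space of dimension at most one. It contains $\calL_p'$, which is nonzero on constant curvature tensors.

It remains to treat $n=4$, $p=2$ with the group $SO(g)$. The vanishing property of $\pi$ gives $\pi=\det(u_0,v_0,u_1,v_1)\,\Psi(z,v_0,u_1,v_1)$. Here $\Psi$ is a polynomial, because the $3\times3$ minors of $y$ are coprime. It is 4-linear, invariant and skew in $(u_1,v_1)$, hence a combination of $\det(z,v_0,u_1,v_1)$ and $\la z\wedge v_0,u_1\wedge v_1\ra$. So the space of solutions has dimension at most two. It contains $\calL_2'$ and $\calP'$, which are nonzero and have opposite parity. \QED

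The second fact will produce the conformal factor. In it, $(\calK,\calK_\xi)$ stands for either $(K,K_\xi)$ or $(K^g,K^g_\xi)$.

\Stat{Lemma 2}{\it Let $H$ be a homogeneous polynomial of degree $p\ge2$ on $K$. Suppose that for all $R\in\calK$, $\xi\in V^*$ and $X\in\calK_\xi$ there is a covector $w$ such that
\beq
H''_R(X,\xi\wedge a)=\calR(w\wedge a)\qquad\hbox{for all }a\in C.
\label{Hw}
\eeq
Then $w=c\,\calR(R)^{p-2}\,\calR(X)\,\xi$ with $c$ constant.}

\Proof By (\ref{Aw}) the map $w\mapsto\calR(w\wedge\cdot)$ is injective. Applying a left inverse to (\ref{Hw}) expresses $w$ as a polynomial, of degree $p-2$ in $R$ and linear in $\xi$ and in $X$.
For $a=z\otimes\xi\otimes\xi$ one has $\xi\wedge a=0$, so that
$$0=\calR(w\wedge a)=\la\xi,\xi\ra\la w,z\ra-\la w,\xi\ra\la\xi,z\ra .$$
Hence $w=\lambda(X)\,\xi$ for non-null $\xi$. Then $H''_R(X,X')=\lambda(X)\calR(X')$ for $X,X'\in\calK_\xi$, and symmetry gives $\lambda(X)=\sigma(R,\xi)\,\calR(X)$.

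The forms $\calR([\xi,v])=2\la\xi,\xi\ra\la v,v\ra-2\la\xi,v\ra^2$ span all quadratic forms in $\xi$. So there are $X_i(\xi)\in K^g_\xi$, quadratic in $\xi$, with $\calR(X_i)=(\xi_i)^2$ for $i=1,2$. Evaluating $w$ on them shows that $\sigma\,(\xi_1)^3$ and $\sigma\,(\xi_2)^3$ are both cubic polynomials in $\xi$. Hence $\sigma=\sigma(R)$ does not depend on $\xi$.

Now differentiate $H''_R(X,X')=\sigma(R)\calR(X)\calR(X')$ along $\calK_\xi$. By symmetry of third derivatives, $d\sigma=\tau(R,\xi)\,\calR$ on $\calK_\xi$. As $\tau\,(\xi_i)^2=d\sigma(X_i)$ are quadratic polynomials, $\tau$ does not depend on $\xi$ either. Thus $d\sigma=\tau\calR$ on all of $\calK$, and by homogeneity $\sigma=c\,\calR^{p-2}$. \QED

\section{Helmholtz frame}

Given any generating function $F$, let $\La^F(\tg,R)$ be the stationary value of $L(g,R)-W(g,\tg,T)$ with respect to $(g,T)$. The stationarity conditions are
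\beq
\tg=g+\del_TF,\qquad \del_gL=T+\del_gF .
\label{St}
\eeq
At $R=0$ they are solved by $g=\tg$, $T=0$, with invertible Hessian. They therefore define analytic covariant functions $g(\tg,R)$ and $T(\tg,R)$, and the bundle map $\Phi:(\tg,R)\mapsto(g,R)$ is invertible. If $F$ is conformal, then $\tg=f'(t)g$. Differentiating the stationary value gives
\beq
(\La^F)'(\tg,R)=L'(g,R),\qquad \del_{\tg}\La^F=T .
\label{Env}
\eeq
In particular $\La^F=\calL_1+O(R^2)$, $T=T_1(R)+O(R^2)$ and $E_{\La^F}(\tg,\tGa)=E_L(g,\tGa)$.

By (\ref{St}) and (\ref{Env}), $L$ is in turn the stationary value of $\La^F+W$ with respect to $(\tg,T)$, again with invertible Hessian. These two fields are thus auxiliary, and for every $F$ the Jordan frame is dynamically equivalent to the frame $(\tg,\tGa,g,T,\psi)$ with Lagrangian
\beq
\La^F(\tg,R)+W(g,\tg,T)+L_m(g,\psi).
\label{Aux}
\eeq
This is a Legendre transformation of a standard kind; see \cite{MFF,BHOR}, and \cite{MNT} for its relation to stress tensor deformations. The new point is that $F$ can be chosen as follows.

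\Stat{Proposition}{\it If $L$ is an ETG or is metrizable, there is a unique pair $(\La_0,F)$ such that $\La^F\simeq\La_0$. For an ETG, $F$ is conformal.}

\Proof We construct the homogeneous terms $F_2,F_3,\dots$ of $F$ by induction, and then prove convergence.

\medskip\noindent{\it Two preliminary remarks.} Let $F_p$ have degree $p\ge2$ in $T$. The derivative of $\La^{F+sF_p}$ with respect to $s$ is $-F_p$ evaluated at the stationary point. Hence
\beq
\La^{F+F_p}=\La^F-F_p\big(\tg,T_1(R)\big)+O(R^{p+1}).
\label{Shift}
\eeq

Next, linearize $E_L$ with respect to $\tGa$ at the flat pair $(g,\tGa)=(\eta,0)$. The result is an invertible algebraic operator plus a homogeneous second order operator with constant coefficients. It is therefore bijective on polynomials of degree $\le k$. So $j^kE_L$, as a function of the $(k+2)$-jet of $(g,\tGa)$, is a submersion at the flat jet. A tensor $Y$ enforced at order $k$ vanishes on its zero set. Hence, near the flat jet,
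\beq
|Y|\le \hbox{const}\cdot|j^kE_L| .
\label{Had}
\eeq

\medskip\noindent{\it Approximate solutions.} Let $p\ge2$ and $F=F_2+\dots+F_{p-1}$ (zero if $p=2$). Expand $\La=\La^F=\sum_{j\ge1}\La_j$ by degree in $R$. The induction hypothesis is that $\sum_{j<p}\La_j\simeq$ a Lovelock Lagrangian, and that $F$ is conformal if $L$ is an ETG.

Take any metric $q$ near $0\in\R^n$ with $q(0)=\eta$, and define a tensor $Q$ by
\beq
A_1(Q)+E_{\La_p}(q,\{q\})=0 .
\label{Qdef}
\eeq
Let $N$ be the tensor such that the covariant derivative of $q$ with respect to the torsionless connection $\{q\}+N$ is $Q$. Put
\beq
\tg_\ep(x)=q(\ep x),\qquad \tGa_\ep(x)=\ep\,\big(\{q\}+\ep^{2p-2}N\big)(\ep x),
\eeq
and let $g_\ep$ be the metric obtained through $\Phi$. Then $\na\tg_\ep=\ep^{2p-1}Q(\ep x)$, and by homogeneity
\beq
E_L(g_\ep,\tGa_\ep)=\sum_{j\ge1}\ep^{2j-1}E_{\La_j}\big(q,\{q\}+\ep^{2p-2}N\big)(\ep x).
\eeq
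The term $j=1$ equals $\ep^{2p-1}A_1(Q)$ and cancels the leading part of the term $j=p$. For $1<j<p$ one has $E_{\La_j}(q,\{q\})=0$. All that remains is $O(\ep^{2p+1})$, together with its derivatives at $x=0$. As $\ep\to0$ the jets of $(g_\ep,\tGa_\ep)$ at $0$ tend to the flat jet. By (\ref{Had}), the enforced tensor is $O(\ep^{2p+1})$ at $0$.

\medskip\noindent{\it The tensor $Q$ is a gradient.} We claim that, with $\na$ and $R$ now those of $\{q\}$,
\beq
Q=-\na\chi(R),
\label{Grad}
\eeq
where $\chi_{\al\be}$ is a covariant homogeneous polynomial of degree $p-1$.

If $L$ is metrizable, expand $\hat g\circ\Phi=\tg+\sum_{j\ge1}\chi_j(\tg,R)$ by degree. Along our family, the coefficient of $\ep^{2p-1}$ in $\na\hat g$ is $Q+\na\chi_{p-1}$. It must vanish, so we take $\chi=\chi_{p-1}$.

If $L$ is an ETG, then $g_\ep$ is conformal to $\tg_\ep$. So the traceless part of $Q$ vanishes, and $Q=w\otimes q$ for every $q$. By (\ref{Qdef}) and (\ref{Aw}), Lemma 2 applies to $\La_p$ with $\calK=K^q$. It shows that $w$ is a constant multiple of $\calR^{p-2}d\calR$. Thus (\ref{Grad}) holds with $\chi$ a constant multiple of $\calR^{p-1}q$.

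\medskip\noindent{\it The inductive step.} By (\ref{A1}), (\ref{Qdef}) and (\ref{Grad}), the polynomial
$$\Pi(R)(X)=\La_p'(R)(X)-T_1^{\al\be}(X)\chi_{\al\be}(R)$$
satisfies the hypothesis of Lemma 1. Subtract from $\La_p$ the Lovelock term which that lemma provides, and call $D$ the remainder. Then
\beq
D'(R)(X)=T_1^{\al\be}(X)\,\chi_{\al\be}(R)\qquad(R\in K^q,\ X\in K).
\label{Dp}
\eeq
So the restriction of $D$ to $K^q$ is constant along the kernel of $T_1$. It can be written as $F_p(q,T_1(R))$, with $F_p$ a covariant homogeneous polynomial of degree $p$. Differentiating along $K^q$, on which $T_1$ is surjective, gives $\chi=\del_TF_p$. Now (\ref{Dp}) says that $D\simeq F_p\circ T_1$. By (\ref{Shift}), adding $F_p$ to $F$ extends the induction hypothesis to degree $p$. For an ETG, $\del_TF_p$ is proportional to the metric, so $F_p$ is a multiple of $\sqrt g\,t^p$.

\medskip\noindent{\it Convergence.} We now have a formal series $F$ with $\La^F\simeq\La_0$, and $\La_0$ is a polynomial by Lemma 1. For $(\tg,R)\in\Si$, the formal series $g(\tg,R)$ and $T(\tg,R)$ satisfy
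\beq
\begin{gathered}
L'(g,R)=\La_0'(\tg,R),\qquad T=\del_{\tg}\La_0(\tg,R),\\
F(g,T)=L(g,R)-\La_0(\tg,R)-T^{\mu\nu}(g_{\mu\nu}-\tg_{\mu\nu}).
\end{gathered}
\label{Conv}
\eeq
Evaluate the first identity on $X^\al{}_{\be\mu\nu}=\de^\al_\mu s_{\be\nu}-\de^\al_\nu s_{\be\mu}$, with $s$ symmetric. At $R=0$ its left side is $(n-1)\sqrt g\,g^{\be\nu}s_{\be\nu}$, and $g\mapsto\sqrt g\,g^{-1}$ is locally invertible for $n\ge3$. By the analytic implicit function theorem and uniqueness of its formal solution, $g(\tg,R)$ converges on $\Si$. So does $T$, by the second identity.

On the Weyl-free subbundle of $\Si$, the map $(\tg,R)\mapsto(g,T)$ has invertible differential at $R=0$, and maps $R=0$ to $T=0$. Composing the last identity in (\ref{Conv}) with its inverse shows that $F$ converges.

\medskip\noindent{\it Uniqueness.} Suppose that two admissible generating functions first differ at degree $p$, by $\de F_p$. By (\ref{Shift}), the connection equation of $\de F_p\circ T_1$ holds on every pair $(q,\{q\})$. This reads $A_1(\na\chi)=0$ with $\chi=\del_T\de F_p(T_1(R))$. So $\chi$ is constant on $K^q$, hence zero, and $\de F_p=0$. Finally $\La_0$ is determined by its values on $\Si$. \QED

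We define the {\it Helmholtz frame} by the fields $(\tg,\tGa,g,T,\psi)$ and the Lagrangian
\beq
L_H=\La_0(\tg,R)+W(g,\tg,T)+L_m(g,\psi).
\label{LH}
\eeq
When $F$ is conformal, the traceless part of $T$ is a Lagrange multiplier. It imposes $\tg=\vp g$, and it is fixed algebraically by the traceless part of the equation for $\tg$. Eliminating both traceless parts leaves the equivalent frame $(g,\tGa,\vp,t,\psi)$ with
\beq
L_H=\La_0(\vp g,R)+\sqrt g\,\big(f(t)-\vp\,t\big)+L_m(g,\psi).
\label{LHc}
\eeq
The same reduction applies to (\ref{Aux}). Where $f''\ne0$ one may also eliminate $t=r(\vp)$, with $r$ the inverse of $f'$, and obtain a potential $U(\vp)=f(r(\vp))-\vp\,r(\vp)$. As usual in $f(\calR)$-theories, keeping $t$ avoids any choice of branch.

\section{Einstein frame}

From now on $(\La_0,F)$ is the pair of the Proposition and $\La=\La^F$. Since $\La$ and $\La_0$ may differ away from $\Si$, we have to check that every solution of $E_\La(\tg,\tGa)=0$ obeys
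\beq
\tGa=\{\tg\}.
\label{LC}
\eeq

\medskip\noindent{\it Integrable ETG.} Near a point $x$ one has $\tGa=\{q\}$ with $q$ conformal to $\tg$. After a constant rescaling, $q(x)=\tg(x)$. From $E_\La(q,\{q\})=0$ we get $B_\La(\na R)=0$ at $x$. Then (\ref{EL}) gives $A_\La(\na\tg)=0$ at $x$, and (\ref{LC}) follows.

\medskip\noindent{\it Metrizable theories.} Consider the invertible map $\Theta:(\tg,R)\mapsto(\hat g\circ\Phi,R)$. Every pair $(q,\{q\})$ solves $E_\La=0$, so $\na\hat g=0$ on it. Hence the derivative of $\hat g\circ\Phi$ along each $K^q_\xi$ vanishes on $K^q$. Therefore $\hat g\circ\Phi=q$ on $K^q$, that is, $\Theta$ is the identity on $\Si$. On an arbitrary solution $\tGa=\{\hat g\}$, so that $\Theta(\tg,R)\in\Si$. Injectivity of $\Theta$ gives $\tg=\hat g$.

\medskip\noindent{\it ETG of order $k=0$.} Here integrability is not assumed. Assign $\tg$, a small $R\in K$ and any admissible $S=\na R$ at a point, and choose $\na\tg=-A_\La^{-1}B_\La(S)$. The connection equation holds at that point, so this value of $\na\tg$ is a pure trace.

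Suppose $B_\La\ne0$, and let $p\ge2$ be the lowest degree with $B_{\La_p}\ne0$. At lowest order in $R$ we find that $A_1^{-1}B_{\La_p}(S)$ is a pure trace. Lemma 2, now with $\calK=K$, gives
\beq
\La_p''(X,\xi\wedge a)=c\,\sqrt{\tg}\;\calR(R)^{p-2}\,\calR(X)\,\calR(\xi\wedge a)\qquad(X\in K_\xi),
\eeq
with traces taken by $\tg$. Since $\La\simeq\La_0$, the left side vanishes for $R\in K^{\tg}$ and $X\in K^{\tg}_\xi$. Hence $c=0$ and $B_{\La_p}=0$, a contradiction. So $B_\La=0$ and the connection equation is (\ref{LC}). As $\tg=\vp g$, one has $w=-d\ln\vp$. This proves (c).

\medskip
Solutions of the Helmholtz frame obey (\ref{LC}) as well. Whenever (\ref{LC}) holds, $(\tg,R)$ lies in $\Si$ at every point, and there $\La$ and $\La_0$ have the same first derivatives. Hence (\ref{Aux}) and (\ref{LH}) have the same solutions. Moreover (\ref{LC}) solves the connection equation of $L_H$ identically, so it can be substituted in $L_H$ without changing the other field equations. The result is the {\it Einstein frame} (\ref{LE}), which is therefore dynamically equivalent to the Jordan frame. It is Lovelock gravity for $\tg$, with $(g,T,\psi)$ as matter fields.

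Conversely, given any pair $(\La_0,F)$, let $L$ be the stationary value of $\La_0+W$ with respect to $(\tg,T)$. It has the form (\ref{LJ}), and $\La^F=\La_0$. Then $E_L=A_{\La_0}(\na\tg)$ enforces $\na\tg$ at order $0$. So $L$ is metrizable, and it is an iETG if $F$ is conformal. This completes the proof of (a), and of (b) apart from the Brans-Dicke frames.

As an example take $n=6$, $\La_0=\sqrt g\,(\calR+c\,\calG)$ with $\sqrt g\,\calG=\calL_2$, and $f(t)=t+\be t^2/2$. The gravitational part of (\ref{LHc}) becomes $\sqrt g\,\big(\vp^2\calR+c\,\vp\,\calG-(\vp-1)^2/(2\be)\big)$. Eliminating $\vp$ gives
\beq
L=\frac{\sqrt g}{2\be}\left(\frac{(1+c\be\,\calG)^2}{1-2\be\calR}-1\right),\qquad \vp=\frac{1+c\be\,\calG}{1-2\be\calR}.
\eeq
This iETG is neither Ricci-based nor Lovelock, and its conformal factor depends on the Weyl tensor. Its Einstein frame is Einstein-Gauss-Bonnet gravity.

\medskip
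Now let $n=4$. The purely metric Euler-Lagrange expressions of $\calL_2$ and $\calP$ vanish identically, so the field equations of (\ref{LE}) are those of the pair $(\calL_1,F)$. The Jordan Lagrangian of that pair is the stationary value of $\calL_1+W$, which depends on $R$ only through $R_{(\mu\nu)}$. For conformal $F$ it is the stationary value of $\sqrt g\,(\vp\calR+f(t)-\vp t)$, namely $\sqrt g\,f(\calR)$. This proves (d).

For a 4d ETG two refinements follow. The first removes the weak curvature condition. Since $\calL_2$, $\calP$ and $\Si$ are invariant under $g\mapsto\vp g$, eliminating $(\vp,t)$ from (\ref{Aux}) gives
\beq
L\simeq\sqrt g\,f(\calR)+c\,\calL_2+b\,\calP .
\label{4d}
\eeq
Suppose that $L$ is analytic for all $R$, for instance polynomial. Then $f$ extends to $\R$ by evaluating (\ref{4d}) on constant curvature tensors, and (\ref{4d}) holds on all of $\Si$ by analytic continuation. By conformal invariance, the last two terms do not contribute to the field equations on pairs $(g,\{\vp g\})$. Hence {\it $L$ and $\sqrt g f(\calR)$ have the same solutions of the form $\tGa=\{\vp g\}$, at arbitrary curvature.}

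The second refinement determines $L$ off shell when $k=0$. In that case $B_\La=0$, so $\La_p''$ vanishes on $K_\xi\times K_\xi$. Polarize $\La_p$ on the tensors $X_i=u_i\wedge(z_i\otimes v_i\otimes v_i)$, $0\le i<p$. Since $X_i\in K_\xi$ both for $\xi=u_i$ and for $\xi=u_i+v_i$, the result vanishes when $u_0$ lies in the span of $v_0,u_1,v_1,\dots,u_{p-1},v_{p-1}$. As in Lemma 1, it is zero for $p\ge3$. For $p=2$ it is $\det(u_0,v_0,u_1,v_1)$ times an invariant 4-linear form in $(z_0,v_0,z_1,v_1)$. There are four such forms, and each gives a conformally invariant $\La_2$. Eliminating $(\vp,t)$ yields
\beq
\begin{gathered}
L=\sqrt g\,f(\calR)+\varepsilon^{\mu\nu\rho\sigma}\,\Psi_{\al\be\ga\de}\,R^{\al\be}{}_{\mu\nu}R^{\ga\de}{}_{\rho\sigma},\\
\Psi_{\al\be\ga\de}=b_1\sqrt g\,\varepsilon_{\al\be\ga\de}+b_2\,g_{\al\be}g_{\ga\de}+b_3\,g_{\al\ga}g_{\be\de}+b_4\,g_{\al\de}g_{\be\ga},
\end{gathered}
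\label{List}
\eeq
with constant $b_i$. Conversely, for each such $L$ the Bianchi identity gives $B_\La=0$. Hence {\it (\ref{List}) is the complete list of 4d ETG of order zero.}

\section{Brans-Dicke frame}

For an iETG, the change of connection introduced in \cite{CFG} can be applied to (\ref{LHc}). It reads
\beq
\Ga=\tGa-\{\vp g\}+\{g\},
\eeq
where $\{\vp g\}-\{g\}$ is a tensor built from $g$ and $d\ln\vp$. This map and its inverse are differential operators on sections. They send compactly supported variations to compactly supported variations, hence critical sections to critical sections. Thus the {\it metric-affine Brans-Dicke frame} $(g,\Ga,\vp,t,\psi)$, with
\beq
L_{BD}=L_H\big(g,\ \Ga+\{\vp g\}-\{g\},\ \vp,\ t,\ \psi\big),
\eeq
is dynamically equivalent to the Helmholtz frame.

By (\ref{LC}) its connection equation is equivalent to $\Ga=\{g\}$. Substituting this solution gives the equivalent {\it purely metric Brans-Dicke frame} $(g,\vp,t,\psi)$, with Lagrangian
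\beq
\La_0\big(\vp g,\Riem(\vp g)\big)+\sqrt g\,\big(f(t)-\vp t\big)+L_m(g,\psi).
\eeq
This ends the proof of the Theorem.

Put $\phi=\vp^{n/2-1}$ and let $R_g$ be the scalar curvature of $g$. Up to a divergence, the term $\calL_1$ contributes
\beq
\sqrt g\left(\phi\,R_g+\frac{n-1}{n-2}\,\frac{g^{\mu\nu}\del_\mu\phi\,\del_\nu\phi}{\phi}\right),
\eeq
which is the Brans-Dicke Lagrangian with parameter $-(n-1)/(n-2)$. The higher $\calL_p$ give the conformal couplings of Oliva and Ray \cite{OR}. For $n=4$ they do not affect the field equations, and one recovers the purely metric frame of \cite{CFG}.

\section{Conclusions and perspectives}

The equivalence of frames does not rest on the special form $f(\calR)$. For Lagrangians of the form (\ref{LJ}) it follows from integrable EPS compatibility, and the dynamics is fixed by one function $f$ and the Lovelock constants. The frames are related as shown below, the right column being available for iETG.
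\begin{equation*}
\xymatrix@C=3.2em{
\hbox{Jordan}\ar@{<->}[r]^-{(\La_0,F)} & \hbox{Helmholtz}\ar@{<->}[r]^-{\tGa\mapsto\Ga}\ar@{<->}[d]_{\tGa=\{\tg\}} & \hbox{Metric-affine Brans-Dicke}\ar@{<->}[d]^{\Ga=\{g\}}\\
& \hbox{Einstein}\ar@{<->}[r]^-{\tg=\vp g} & \hbox{Metric Brans-Dicke}
}
\end{equation*}

Earlier results correspond to special values of $(\La_0,F)$. The setting of \cite{CFG} is $n=4$, $\La_0=\calL_1$ with $F$ conformal. The Ricci-based theories of \cite{BHOR,AOR} have $\La_0=\calL_1$ and arbitrary $F$. The Lovelock theories singled out in \cite{ESJ,DP} have $F=0$. We are not aware of a previous proof that the pairs $(\La_0,F)$ exhaust the possibilities. In particular, (d) is a converse to the mapping of Ricci-based theories into GR: in 4d, admitting the full Riemann tensor yields no further metrizable dynamics. A different extension of Lovelock's programme, which prescribes the building blocks of the action and allows explicit torsion and nonmetricity terms, is developed in \cite{MRR}.

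The classification has definite limits. It uses analyticity at $R=0$ and a nonzero linear term, so it does not cover models such as $\calR-\mu^4/\calR$, to which the construction of \cite{CFG} does apply. Apart from the statement following (\ref{4d}), it concerns weak curvature. It requires compatibility to follow from finitely many derivatives of the connection equation alone. For an ETG of order $k>0$ which is not assumed integrable, the proof describes all solutions with $dw=0$, but does not exclude other solutions.

Whether such other solutions can exist is a natural next question. Another is the analogous classification when matter couples to the connection. Non-integrable examples are known in that setting (see \cite{Further2}), and (c) shows that at order zero they cannot be obtained from a Lagrangian of the form (\ref{LJ}).

\end{document}
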